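# Blackwell Equilibrium Payoffs Without Rank or Dimension Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Blackwell equilibrium of a repeated game is a strategy profile that is an equilibrium for all high discount factors at once. We determine the limit set of Blackwell equilibrium payoffs in every finite game with perfect monitoring and, given a public randomization device, in every finite game with imperfect public monitoring. With the device, each point in the relative interior of this set is the expected reward, in every round, of a single equilibrium. Under imperfect monitoring the device cannot be dropped in general, but a folk theorem holds without it under pairwise full rank alone. We also disprove the claim that, generically and without the device, only pure profiles and stage-game Nash equilibria can be played.

## 1. Introduction

The strategies behind folk theorems are usually tailored to a discount factor. Cavounidis, Ghosh, Hörner, Solan and Takahashi (2025, hereafter CGHST) ask what survives if one profile has to work for all high discount factors. They call such a profile a Blackwell equilibrium. The obstacle is indifference: a player who is indifferent between two actions on an interval of discount factors must get the same expected reward from them in each round separately.

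CGHST prove three folk theorems, each under special hypotheses. Their Theorem 1, for perfect monitoring, assumes full dimension, and they suggest that an effective minmax should handle the remaining games. Their Theorem 2, for imperfect public monitoring, assumes pairwise full rank. It also assumes an action profile with which to emulate a public randomization device (PRD), and they leave open whether this is needed. Their Theorem 3 assumes a PRD, a product structure and individual full rank.

We define one compact convex set $Q^*$ from the stage game and show that it contains every Blackwell equilibrium payoff. Under perfect monitoring, $Q^*$ is the limit payoff set of every finite game, without a PRD (Theorem 1). Under arbitrary public monitoring, it is the limit payoff set of every finite game with a PRD (Theorem 2). The second result is the harder one. It shows that the infinitely many round-by-round indifference conditions cost nothing beyond a condition on the stage game.

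Under imperfect monitoring without a PRD, the limit set can be strictly smaller than $Q^*$. For this case we give an inner bound that removes the emulation hypothesis of CGHST (Theorem 3). A matching outer bound for generic games would follow from their Proposition 2, according to which only pure or stage-game Nash profiles are played. We show that this proposition fails on an open set of games.

**Related Literature.** CGHST is the closest work. From it we take the solution concept, myopic indifference, the analyticity argument in Proposition 1, and the idea of making continuation play insensitive to a mixing player's choice. The scores are adapted from Fudenberg and Levine (1994). The descent through affine subspaces is due to Fudenberg, Levine and Takahashi (2007), who treat a known discount factor, and the effective minmax goes back to Wen (1994). Corollary 1 uses the rank argument of Fudenberg, Levine and Maskin (1994). Mailath and Morris (2002) study automata whose incentives remain strict as players become patient.

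Both of our constructions steer a vector of debts, as in Blackwell's (1956) approachability. The one without a PRD adds the integral feedback familiar from control theory. Our counterexample uses von Neumann's (1951) method for extracting a fair coin.

Section 2 gives an example. Sections 3 and 4 treat perfect and imperfect monitoring. The longer proofs are in the appendices.

## 2. An Example

Consider the following stage game.

| | $L$ | $R$ | $P$ |
|---|---|---|---|
| $T$ | $3,0$ | $-1,0$ | $-2,-1$ |
| $M_1$ | $3,-1$ | $0,0$ | $-2,-1$ |
| $M_2$ | $3,-1$ | $0,0$ | $-2,-1$ |
| $B$ | $4,-1$ | $0,0$ | $-2,-1$ |

Player 2 can secure $0$ and can never earn more, so the folk theorems of CGHST do not apply. The feasible and weakly individually rational payoffs form the segment $[-1,3]\times\{0\}$. However, player 2 must earn $0$ after every history, so $P$ is never played. Without $P$, player 1's minmax rises from $-2$ to $0$. Under perfect monitoring, Theorem 1 gives the limit set $[0,3]\times\{0\}$.

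Now suppose that there are three public signals. Against $R$ or $P$, the signal is $1$. Against $L$, its distribution is
$$T:(\tfrac14,\tfrac14,\tfrac12),\qquad M_1:(\tfrac12,\tfrac12,0),\qquad M_2:(0,0,1),\qquad B:(1,0,0).$$
With a PRD, every $(v_1,0)$ with $0<v_1<2$ is a Blackwell equilibrium payoff (Section 4.1). Without one, only $(0,0)$ is, as we now show.

Player 2 uses $L$ only against $T$. If $T$ is prescribed and $R$ has positive probability, the even mixture of $M_1$ and $M_2$ is a profitable and undetectable deviation. So every history prescribes either $(T,L)$, or $R$ together with a best reply to it. Player 1's reward is therefore always $3$ or $0$.

At $(T,L)$, the gains from $M_1$ and $M_2$ are nonpositive and average to zero. Both therefore vanish for all high discount factors. Comparing power series, player 1's expected reward $f(y)$ at any fixed later date, given the current signal $y$, satisfies
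$$f(3)=\tfrac12\big(f(1)+f(2)\big).$$
Three numbers in $\{0,3\}$ that satisfy this equation are equal. By backward induction from that date, $f$ takes values in $\{0,3\}$ and is constant in $y$. Hence $B$ is a profitable deviation from $(T,L)$, and $(T,L)$ is never played.

## 3. Blackwell Equilibria Under Perfect Monitoring

The definitions and the necessary condition below apply to every public monitoring structure.

### 3.1 Notation and Definitions

There are $n\ge2$ players with finite action sets $A_i$ and rewards $g:A\to\mathbb R^n$. Let $F=\operatorname{co}g(A)$. After each round, a public signal is drawn from a finite set $Y$ according to $\pi(\cdot\mid a)$. Monitoring is perfect if the signal is the action profile. A PRD is an independent uniform draw, publicly observed at the start of each round.

Rounds are $t=0,1,\dots$, and $U(\sigma,\delta)=(1-\delta)\sum_t\delta^t\,\mathbb E g(a_t)$. A public strategy profile is a **Blackwell equilibrium above $\underline\delta$** if it is a perfect public equilibrium for every vector of discount factors in $[\underline\delta,1)^n$. Under perfect monitoring this means subgame perfection. Since player $i$'s constraints involve only his own discount factor, it suffices to check one-shot deviations at each common factor $\beta\in[\underline\delta,1)$.

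Let $\mathcal E(\delta)$ be the set of payoffs $U(\sigma,\delta)$ of Blackwell equilibria above $\delta$ that use no PRD. Let $\mathcal E^r(\delta)\supseteq\mathcal E(\delta)$ be the corresponding set with a PRD. Limits of sets are taken in the Hausdorff metric as $\delta\to1$.

**Definition 1.** A vector $v$ is **attainable** if there are $\underline\delta<1$, a constant $K$, and profiles $\sigma^\delta$ for $\delta\in[\underline\delta,1]$, using no PRD and all Blackwell equilibria above $\underline\delta$, such that
$$|U(\sigma^\delta,\beta)-v|\le K(1-\beta)|\beta-\delta|\qquad\text{for all }\beta\in(0,1).$$

An attainable vector belongs to $\mathcal E(\delta)$ for all high $\delta$. It is also the limit payoff of the single equilibrium $\sigma^1$.

For a mixed profile $\alpha$, write $d_i(a_i,\alpha)=g_i(a_i,\alpha_{-i})-g_i(\alpha)$. The set $\mathcal A^{\rm MI}$ of myopically indifferent profiles consists of those $\alpha$ for which $d_i(\cdot,\alpha)$ vanishes on the support of $\alpha_i$, for every $i$. It is compact, being the union of the Nash equilibrium sets of finitely many restricted games.

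### 3.2 A Necessary Condition

A *pair* $(\alpha,x)$ consists of a mixed profile and transfers $x:Y\to\mathbb R^n$ with $\mathbb E[x\mid\alpha]=0$.

**Definition 2.** A pair is a **scheme** if each action $a_i$ of each player $i$ is either

- **deterred:** $d_i(a_i,\alpha)+\mathbb E[x_i\mid a_i,\alpha_{-i}]<0$, or
- **tied:** $d_i(a_i,\alpha)=0$ and $\mathbb E[x_i\mid a_i,\alpha_{-i}]=0$.

A scheme is **blind** if no tied action changes the distribution of the vector $x(y)$.

The gains of the actions in the support of $\alpha_i$ average to zero. These actions are therefore tied, and $\alpha\in\mathcal A^{\rm MI}$. A stage-game Nash equilibrium with $x=0$ is a blind scheme.

Let $X\subseteq\mathbb R^n$ be an affine subspace and let $E$ be the linear subspace parallel to it. A pair is *in $X$* if $g(\alpha)\in X$ and $x(Y)\subseteq E$. If $X$ contains the stage-game Nash payoffs, define
$$k_X(\lambda)=\sup_{\text{schemes }(\alpha,x)\text{ in }X}\ \min_{y\in Y}\ \lambda\cdot\big(g(\alpha)-x(y)\big),$$
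$$Q(X)=\{v\in X:\ \lambda\cdot v\le k_X(\lambda)\ \text{ for all }\lambda\in E\}.$$
The set $Q(X)$ is a compact convex subset of $F\cap X$ and contains the Nash payoffs.

Put $X_0=\mathbb R^n$ and $X_{l+1}=\operatorname{aff}Q(X_l)$. This decreasing sequence becomes constant after at most $n$ steps, at some $X^*$. Let $Q^*=Q(X^*)$. Let $Q^\circ$ be the set produced by the same procedure when only blind schemes are allowed.

**Proposition 1.** *For every game and every $\delta\in(0,1)$, $\mathcal E^r(\delta)\subseteq Q^*$.*

*Proof.* Fix a Blackwell equilibrium above $\delta$. For $\beta\in[\delta,1)$, let $W_\beta$ be the set of its continuation payoffs at $\beta$, computed after the draw of the PRD. Suppose that all these sets lie in $X=X_l$. We show that they lie in $Q(X)$, which gives the result by induction on $l$.

Fix a history with prescribed profile $\alpha$ and continuation payoff $w_\beta$. Let $w_\beta(y)\in\overline{\operatorname{co}}\,W_\beta$ be the expected continuation payoff after signal $y$, and set
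$$x_\beta(y)=\frac{\beta}{1-\beta}\Big(w_\beta(y)-\mathbb E[w_\beta(\cdot)\mid\alpha]\Big).$$
Then
$$w_\beta=(1-\beta)\big(g(\alpha)-x_\beta(y)\big)+\beta w_\beta(y)\qquad\text{for every }y,\tag{1}$$
and $(\alpha,x_\beta)$ is a pair in $X$.

The gain $d_i(a_i,\alpha)+\mathbb E[x_{\beta,i}\mid a_i,\alpha_{-i}]$ is a power series in $\beta$ with bounded coefficients and constant term $d_i(a_i,\alpha)$. It is nonpositive on $[\delta,1)$. If it vanishes identically, $a_i$ is tied for every $\beta$. Otherwise $a_i$ is deterred for all $\beta\in[\delta,1)$ outside a discrete set. So $(\alpha,x_\beta)$ is a scheme for a dense set of $\beta\in[\delta,1)$. By continuity,
$$\min_y\lambda\cdot(g(\alpha)-x_\beta(y))\le k_X(\lambda)\qquad\text{for all }\beta\in[\delta,1).$$
By (1), the number $s=\sup_{w\in W_\beta}\lambda\cdot w$ satisfies $s\le(1-\beta)k_X(\lambda)+\beta s$. Hence $s\le k_X(\lambda)$. ∎

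The constructions start from finitely many pairs. A nonempty finite family $(\alpha^m,x^m)_{m\in M}$ of pairs in $X$, with rewards $g^m=g(\alpha^m)$, **surrounds** $v\in X$ with margin $\varepsilon>0$ if for every $\lambda\in E$ some $m$ satisfies
$$\lambda\cdot\big(g^m-x^m(y)-v\big)\ge\varepsilon|\lambda|\qquad\text{for all }y\in Y.\tag{2}$$

**Lemma 1.** *Every point in the relative interior of $Q^*$ is surrounded by a finite family of schemes in $X^*$. Every point in the relative interior of $Q^\circ$ is surrounded by a finite family of blind schemes in $\operatorname{aff}Q^\circ$.*

*Proof.* If the set is a singleton, use a Nash equilibrium. Otherwise, for some $\varepsilon>0$, the score is at least $\lambda\cdot v+2\varepsilon$ for every unit $\lambda\in E$. Each unit $\lambda$ thus has a scheme that satisfies (2) strictly, and this scheme also serves nearby directions. The unit sphere is compact. ∎

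### 3.3 A Folk Theorem

Under perfect monitoring, $Q(X)$ has an explicit form. Let $p_i$ be the orthogonal projection on $E$ of the $i$-th unit vector $e_i$. Player $i$ is *active* in $X$ if $p_i\ne0$, that is, if his payoff varies on $X$. For active players, write $j\sim i$ if $p_j$ is a positive multiple of $p_i$.

Let $\bar d_j(\alpha)=\max_{a_j}d_j(a_j,\alpha)$. Define
$$\mathcal A_X=\{\alpha\in\mathcal A^{\rm MI}:\ g(\alpha)\in X,\ \bar d_j(\alpha)=0\text{ for every inactive }j\},\qquad F_X=\operatorname{co}g(\mathcal A_X).$$
The effective minmax of an active player $i$ is
$$\underline v_i^X=\min_{\alpha\in\mathcal A_X}\Big\{g_i(\alpha)+\max_{j\sim i}\frac{|p_i|}{|p_j|}\,\bar d_j(\alpha)\Big\}.$$

**Theorem 1.** *Consider any finite game with perfect monitoring and no PRD.*

*(a) For every affine subspace $X$ containing the Nash payoffs,*
$$Q(X)=\{v\in F_X:\ v_i\ge\underline v_i^X\text{ for every active }i\}.$$

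*(b) Every $v\in F_{X^*}$ with $v_i>\underline v_i^{X^*}$ for all players active in $X^*$ is attainable.*

*(c) $\mathcal E(\delta)\subseteq Q^*$ for every $\delta$, and $\mathcal E(\delta)\to Q^*$.*

For $X=\mathbb R^n$, we have $F_X=F$, and $\underline v_i^X$ is the MI-minmax of CGHST. Under their dimension assumption the procedure stops at once, and (b) gives their Theorem 1. In all other games, Theorem 1 confirms the extension that they anticipated. The proof is in Appendix A.

## 4. Imperfect Public Monitoring

### 4.1 Public Randomization

**Theorem 2.** *Consider any finite game with public monitoring and a PRD. For every $v$ in the relative interior of $Q^*$, there is a Blackwell equilibrium in which*
$$\mathbb E\,g(a_t)=v\qquad\text{for every round }t.$$
*Consequently, $\mathcal E^r(\delta)\to Q^*$.*

This equilibrium yields exactly $v$ at every vector of discount factors, equal or not. The theorem follows from Proposition 1, Lemma 1 and the next result, which is proved in Appendix B.

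**Proposition 2.** *If a finite family of schemes in some affine subspace surrounds $v$, then some Blackwell equilibrium with a PRD has expected reward $v$ in every round.*

The difficulty is that schemes need not be blind. A tied action of player $i$ may change the distribution of player $j$'s transfer. Paying that transfer must then leave $i$'s expected reward unchanged at every date. We achieve this by repaying debts linearly. To keep the debts bounded after every sequence of signals, we use bets that no tied action can bias, nested by dimension.

In the game of Section 2, take $X=\mathbb R\times\{0\}$ and $0<v_1<2$. The profile $(T,L)$ with $x_1=(-\kappa,\kappa,0)$ and $x_2=0$ is a scheme whenever $\kappa>1$. If also $\kappa<3-v_1$, this scheme and the Nash equilibrium $(B,R)$ surround $(v_1,0)$. Since $\mathcal E(\delta)=\{(0,0)\}$ in that game, the convergence in Theorem 2 fails without the PRD.

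### 4.2 A Folk Theorem Without Public Randomization

**Theorem 3.** *In any finite game with public monitoring, every point in the relative interior of $Q^\circ$ is attainable.*

The proof is in Appendix A. To compare it with CGHST, let $\underline v_i^{\rm pure}$ be player $i$'s pure minmax and $\underline v_i^{\rm NE}$ his worst stage-game Nash payoff. Let
$$F^*=\{v\in F:\ v_i\ge\min(\underline v_i^{\rm pure},\underline v_i^{\rm NE})\text{ for all }i\}.$$
Pairwise full rank at $a$ means that, for all $i\ne j$, the signal distributions under $a$, under $i$'s deviations and under $j$'s deviations are linearly independent.

**Corollary 1.** *(a) If pairwise full rank holds at every pure profile, then every $v\in\operatorname{int}F^*$ is attainable.*

*(b) Suppose that every profile in $\mathcal A^{\rm MI}$ is either a Nash equilibrium or a pure profile at which every unilateral deviation changes the deviator's reward. Then $\mathcal E(\delta)\to Q^*$, whatever the monitoring structure.*

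Part (a) is Theorem 2 of CGHST without its emulation hypothesis. Part (b) covers the prisoner's dilemma.

*Proof.* (a) We bound the blind scores for $X=\mathbb R^n$. Let $K$ exceed all deviation gains, and fix a pure profile $a$. For $i\neq j$ there is $f_{ij}:Y\to\mathbb R$ with mean $-K$ under $i$'s deviations, and mean $0$ under $a$ and under $j$'s deviations.

If $\lambda$ has at least two nonzero coordinates, choose $j(i)\ne i$ with $\lambda_{j(i)}\ne0$ and set
$$x=\sum_i f_{i\,j(i)}\Big(e_i-\frac{\lambda_i}{\lambda_{j(i)}}e_{j(i)}\Big).$$
Every deviation is deterred, so the scheme is blind, and $\lambda\cdot x=0$. Since $a$ is arbitrary, the score is $\max_{w\in F}\lambda\cdot w$.

If $\lambda=\pm e_i$, take for $a$ the best profile for $i$, or a pure minmax profile at which $i$ best-replies. Give each player $l$ a transfer $f_{lj}$, and multiply $i$'s transfer by a small positive number. Every deviation is again deterred. For $\lambda=-e_i$ we may also use $i$'s worst Nash equilibrium.

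So the first step of the blind procedure yields a set containing $F^*$. If $F^*$ has an interior point, the procedure stops there, and Theorem 3 applies.

(b) A scheme based on a pure profile of the stated kind is blind. A scheme based on a Nash equilibrium scores no more than that equilibrium with $x=0$. Hence $Q^\circ=Q^*$, and Proposition 1 and Theorem 3 apply. ∎

### 4.3 Generic Games

Proposition 2 of CGHST asserts that, for almost all $(g,\pi)$, Blackwell equilibria without a PRD prescribe only pure profiles and stage-game Nash equilibria. This is not correct.

**Proposition 3.** *Let $A_1=\{1,2\}$, $A_2=\{1,2,3\}$ and $Y=\{1,\dots,5\}$. For a nonempty open set of $(g,\pi)$, some Blackwell equilibrium without a PRD begins with a profile that is neither pure nor a stage-game Nash equilibrium.*

*Proof.* Let $a^1=(1,1)$, $a^2=(2,2)$, $a^3=(1,2)$ and $a^4=(2,1)$. Define a reference game with rewards
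$$g(a^1)=(3,3),\quad g(a^2)=(2,2),\quad g(a^3)=g(a^4)=(0,0),\quad g(\cdot,3)=(0,\tfrac32).$$
In it, $a^k$ produces signal $k$, and player 2's action $3$ produces signal $5$.

Take any nearby $(g,\pi)$ with full support. Both $a^1$ and $a^2$ are strict Nash equilibria, and both players prefer $a^1$. The $2\times2$ block has a completely mixed equilibrium $\alpha$ with rewards near $6/5$. Action $3$ is a profitable deviation from $\alpha$.

Play $\alpha$ in round $0$, and play $a^1,a^2,a^3,a^4,a^1,a^1$ in rounds $1$ to $6$. Let $s$ be the sign of $(y_1,y_2,y_3,y_4,y_0)$ if this is a permutation of $Y$, and let $s=0$ otherwise. Define the event
$$\mathcal B=\{(y_5,y_6)=(1,2),\ s=1\}\cup\{(y_5,y_6)=(2,1),\ s\ne-1\}.$$
Put $\phi=\pi(1\mid a^1)\pi(2\mid a^1)>0$. If $a$ is played in round $0$, the Leibniz formula gives
$$\Pr(\mathcal B\mid a)=\phi\,(1+\mathbb E[s\mid a])=\phi\Big(1+\det\big[\pi(\cdot\mid a^1),\dots,\pi(\cdot\mid a^4),\pi(\cdot\mid a)\big]\Big).$$
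The determinant is zero for each $a$ in the block, and it is close to $1$ if $a_2=3$.

In the next $N$ rounds, play $a^2$ if $\mathcal B$ occurred and $a^1$ otherwise. Then run six phases of $N'$ rounds each. In phase $k$, play $a^1$ if $y_k$ was the reference signal of the profile prescribed in round $k$, and $a^2$ otherwise. After that, play $a^1$ forever.

From round $7$ on, Nash equilibria are played and new signals are ignored. In round $0$, actions in the support of $\alpha$ give the same reward and the same distribution of play at each later date. For large $N$, action $3$ is strictly unprofitable at $\beta=1$. Given $N$, for large $N'$ the same is true of every deviation in rounds $1$ to $6$, after every history. These finitely many strict inequalities involve a bounded horizon, so they hold for all $\beta$ near $1$. ∎

The argument in CGHST treats two polynomials in $\pi$ as distinct whenever later play depends on the first signal. Here they coincide, because the players sample the signal distributions before reacting.

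## 5. Conclusion

The limit set of Blackwell equilibrium payoffs is $Q^*$ in every finite game with perfect monitoring, and in every finite game with public monitoring and a PRD. Under imperfect monitoring without a PRD, we have only the inner bound $Q^\circ$ and the outer bound $Q^*$. Sections 2 and 4.3 suggest that an exact answer depends on algebraic relations among rewards and signal probabilities. We do not have such an answer. In particular, we have not decided whether the generic payoff bound in Corollary 2 of CGHST, which rests on their Proposition 2, is true.

## Appendix A: Proofs Without Public Randomization

**Lemma 2 (Steering).** *Suppose that a finite family of pairs in $X$ surrounds $v$. There are $\underline\delta<1$ and $K$ such that, for each $\delta\in[\underline\delta,1]$, some public profile $\sigma^\delta$ without a PRD has the following properties.*

*After each history $h$, of length $t$, it plays one of the $\alpha^m$, and later play depends on the current signal only through $x^m(y)$. For all $\beta\in(0,1)$, the values $V_\beta(h)=\mathbb E[\sum_{k\ge0}\beta^k(g(a_{t+k})-v)\mid h]$ satisfy*
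$$|V_\beta(h)|\le K,\qquad|V_\beta(\varnothing)|\le K|\beta-\delta|,\tag{3}$$
$$\big|\beta V_\beta(h,y)-\beta\,\mathbb E[V_\beta(h,\cdot)\mid\alpha^m]-x^m(y)\big|\le K|\beta-\delta|\quad\text{for all }y.\tag{4}$$

*Proof.* Let $\varepsilon$ be the margin. Put $D^m(y)=x^m(y)-g^m+v\in E$, and let $C$ bound the norms of these vectors. Set
$$R=\max\{C^2/\varepsilon,\ C+\varepsilon\},\qquad\gamma=\varepsilon/(8R).$$
Choose $\underline\delta$ so that $(1/\underline\delta-1)(2R+C)\le\varepsilon/4$.

Start from $z_0=Z_0=0$. In round $t$, let $u_t=z_t+\gamma Z_t$. By a fixed rule, choose $m_t$ satisfying (2) for $\lambda=u_t$. With $D_t=D^{m_t}(y_t)$, update
$$\delta z_{t+1}=z_t+D_t,\qquad Z_{t+1}=Z_t+z_t.$$

We claim that $|u_t|\le R$ along every history. Suppose this holds up to round $t$. Since $Z_{s+1}=(1-\gamma)Z_s+u_s$, we have $|Z_t|\le R/\gamma$, and hence $|z_t|\le2R$. By (2),
$$|u_t+D_t|^2\le|u_t|^2-2\varepsilon|u_t|+C^2.$$
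The right side is convex in $|u_t|\in[0,R]$ and is at most $(R-\varepsilon/2)^2$ at both endpoints. Moreover,
$$u_{t+1}=u_t+D_t+(1/\delta-1)(z_t+D_t)+\gamma z_t,$$
and the last two terms have total norm at most $\varepsilon/2$. This proves the claim.

Since $g^{m_t}-v=z_t-\delta\,\mathbb E[z_{t+1}\mid h]$, summation gives
$$V_\beta(h)=z_t+(\beta-\delta)\,\mathbb E\Big[\sum_{k\ge1}\beta^{k-1}z_{t+k}\ \Big|\ h\Big].$$
The partial sums of $(z_{t+k})_{k\geq1}$ are differences of values of $Z$, so they are bounded by $2R/\gamma$. By summation by parts,
$$|V_\beta(h)-z_t|\le(2R/\gamma)|\beta-\delta|.$$
Finally, $\delta z_{t+1}-\delta\,\mathbb E[z_{t+1}\mid h]=x^{m_t}(y_t)$. So (3) and (4) hold with $K=4R+4R/\gamma$. ∎

### Proof of Theorem 3

Apply Lemma 2 to the blind schemes given by Lemma 1. A tied action changes neither the current reward nor the distribution of continuation play, so its gain is zero. By (4), the unnormalized gain of a deterred action is within $K|\beta-\delta|$ of one of finitely many negative numbers. After raising $\underline\delta$, this gain is negative for all $\beta,\delta\ge\underline\delta$. The payoff estimate follows from (3), since $U(\sigma^\delta,\beta)-v=(1-\beta)V_\beta(\varnothing)$. ∎

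### Proof of Theorem 1

**(a)** In a scheme in $X$, inactive players receive no transfers, so $\alpha\in\mathcal A_X$. Hence $k_X(\lambda)\le\max_{w\in F_X}\lambda\cdot w$.

Conversely, fix $\alpha\in\mathcal A_X$. For each active $j$, choose $\zeta^j\in E$ with $\zeta^j_j<-\bar d_j(\alpha)$. Set $x(a)=\zeta^j$ if $j$ is active and is the only player whose action lies outside his support, and set $x(a)=0$ otherwise. This is a blind scheme in $X$.

Fix a nonzero $\lambda\in E$. If $\lambda$ is not a negative multiple of $p_j$, take for $\zeta^j$ a large positive multiple of $-p_j/|p_j|-\lambda/|\lambda|$. This gives $\lambda\cdot\zeta^j\le0$. So $k_X(\lambda)=\max_{w\in F_X}\lambda\cdot w$ unless $\lambda$ is a negative multiple of some $p_i$.

Now let $\lambda=-p_i$ with $i$ active. In any scheme in $X$ and for any $j\sim i$, some signal has $x_j(y)\le-\bar d_j(\alpha)$. At this signal,
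$$\lambda\cdot x(y)\ge\frac{|p_i|}{|p_j|}\bar d_j(\alpha).$$
The choice $\zeta^j=-(\bar d_j(\alpha)+\varepsilon)p_j/|p_j|^2$ for $j\sim i$, with the previous choice for the other active players, meets these bounds as $\varepsilon\downarrow0$.

Since $p_i\cdot w-w_i$ is constant on $X$, the constraint in direction $-p_i$ reads $v_i\ge\underline v_i^X$. It implies the supporting inequality of $F_X$ in that direction. This proves (a). Only blind schemes were used, so also $Q^\circ=Q^*$.

**(b)** Let $X=X^*$. For active $i$, a profile $\alpha^i$ attaining $\underline v_i^X$ has $g_i(\alpha^i)<v_i$. Moving $v$ slightly towards $g(\alpha^i)$ stays within $Q^*$, by (a). Hence some $w^i$ in the relative interior of $Q^*$ has $w^i_i<v_i$. By Theorem 3, there is a Blackwell equilibrium $\tau^i$ whose payoff tends to $w^i$ as $\beta\to1$.

Write $v$ as a convex combination, with positive weights, of finitely many $g(\alpha^m)$ with $\alpha^m\in\mathcal A_X$. The pairs $(\alpha^m,0)$ surround $v$ in the affine hull of their rewards. Lemma 2 gives, for each $\delta$, a deterministic sequence of these profiles satisfying (3). Follow this sequence. If an active player $i$ is the only one to leave his support, switch to $\tau^i$. Ignore all other deviations.

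Deviations within the support change neither the deviator's reward nor the future. Inactive players are playing myopic best replies. An active player who leaves his support gains a bounded amount and loses at least
$$\frac{\beta}{1-\beta}\big(v_i-U_i(\tau^i,\beta)\big)-K.$$
This tends to infinity as $\beta\to1$, uniformly in $\delta$. So $v$ is attainable.

**(c)** The inclusion is Proposition 1. Points in the relative interior of $Q^*$ satisfy the hypothesis of (b), and finitely many of them are $\varepsilon$-dense in $Q^*$. ∎

## Appendix B: Proof of Proposition 2

Subtract $v$ from the rewards, so that $v=0$ and $X=E$. Let $q=\dim E$. If $q=0$, the schemes are Nash equilibria and we repeat one of them. So assume $q\ge1$. Write the margin as $3\rho$, and choose $C\ge1$ with $|g^m|+|x^m(y)|+3\rho\le C$ for all $m$ and $y$.

### B.1 Plans and Fair Variables

A **plan** of length $T$ is a finite tree with $T$ rounds. In each round, finitely many public lotteries select a scheme $m_t$, and then $y_t$ is drawn from $\pi(\cdot\mid\alpha^{m_t})$. The lotteries have finitely many outcomes and may depend on the past. Write $g_t=g^{m_t}$ and $x_t=x^{m_t}(y_t)$.

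Every signal has a branch, even if its probability is zero. Conditional expectations at a node are computed from the transitions that follow it. Inequalities between random variables are meant to hold **at every leaf**.

A *signal node* $h$ is a node at which a scheme $m$ has been selected and the signal is about to be drawn. The *innovation* of a random variable $\Xi$ at $h$ is
$$\partial_h\Xi(y)=\mathbb E[\Xi\mid h,y]-\mathbb E[\Xi\mid h].$$
An $E$-valued variable $\Xi$ is **fair** if $\mathbb E\Xi=0$ and, at every signal node,
$$\mathbb E\big[(\partial_h\Xi)_i\mid a_i,\alpha^m_{-i}\big]=0\quad\text{for every player $i$ and every action $a_i$ tied in scheme $m$.}\tag{5}$$
A real variable $b$ is a **side lottery** if $\mathbb Eb=0$ and all its innovations vanish. A plan has **mean $c$** if $g_t-c$ is fair for each $t$.

The following facts are immediate from the definitions.

- Fair variables and side lotteries form linear spaces, and each $x_t$ is fair.
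- A function of a lottery's outcome with conditional mean zero is a side lottery if it is real, and is fair if it is $E$-valued.
- Suppose a subplan is run from some node. A fair variable or side lottery of the subplan, extended by zero off that branch, keeps its property in the whole plan. Indeed, its conditional expectation is zero before the subplan starts, and its value is known when the subplan ends.

For $c\in E$ and a unit vector $\lambda\in E$, the *loss* of a plan is
$$L=\lambda\cdot\sum_t(x_t-g_t+c).$$
We seek a plan of mean $c$ whose loss is small at every leaf, up to a side lottery. We first allow the loss to be offset by fair bets in some directions, and then remove these directions one at a time.

### B.2 Bounding the Loss

**Lemma 3.** *Let $\omega_1,\dots,\omega_j\in E$ be orthonormal, and let $V$ be their orthogonal complement in $E$. Let $|c|\le2\rho$ and $|\lambda|=1$. There is a distribution $\mu$ on $M$ with*
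$$r:=\sum_m\mu(m)g^m-c\in V,$$
*and a vector $\nu\in\operatorname{span}(\omega_l)$ with $|\nu|\le C_1:=2+C/\rho$, such that*
$$\lambda\cdot(x^m(y)-g^m+c)\le\nu\cdot(x^m(y)-g^m+c+r)\qquad\text{for all }m\in\operatorname{supp}\mu,\ y\in Y.$$

*Proof.* For $\nu$ in the ball of radius $C_1$ in $\operatorname{span}(\omega_l)$, let $M(\nu)$ be the set of $m$ with
$$(\lambda-\nu)\cdot(g^m-x^m(y)-c)\ge\rho|\lambda-\nu|\qquad\text{for all }y.\tag{6}$$
This set is nonempty by (2), and the correspondence $M(\cdot)$ has a closed graph. By Kakutani's theorem, there is $(\nu,\mu)$ such that $\mu$ is supported on $M(\nu)$ and $\nu$ maximizes $\nu'\cdot r$ over the ball.

If $r\notin V$, then $|\nu|=C_1$ and $\nu\cdot r>0$. But averaging (6) over $y$ and $m$ gives
$$\nu\cdot r\le\lambda\cdot r-\rho(C_1-1)\le-\rho,$$
a contradiction. So $r\in V$ and $\nu\cdot r=0$. The stated inequality now follows from (6). ∎

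The *target plan* of length $T'$ draws from $\mu$ independently in each round. It has mean $c+r$. Its loss, computed with $c$, is at most $\sum_l\omega_l\cdot\Xi_l$, where the variables
$$\Xi_l=(\nu\cdot\omega_l)\sum_t(x_t-g_t+c+r)$$
are fair and bounded by $2CC_1T'$.

**Lemma 4.** *For each $j\in\{0,\dots,q\}$ and $\varepsilon>0$, there are $T$ and $K$ with the following property. For all orthonormal $\omega_1,\dots,\omega_j\in E$, all unit $\lambda\in E$, and all $c\in E$ with $|c|\le(1+j/q)\rho$, some plan of length $T$ and mean $c$ satisfies*
$$L\le\varepsilon T+b+\sum_{l\le j}\omega_l\cdot\Xi_l,$$
*where $b$ is a side lottery, each $\Xi_l$ is fair, and all are bounded by $K$.*

*Proof.* We use downward induction on $j$. If $j=q$, then $r=0$ in Lemma 3, and the target plan of length one works.

Let $j<q$, and assume without loss of generality that $\varepsilon<1$. Put $\varepsilon'=\varepsilon/4$, and let $T',K'$ be the constants for $(j+1,\varepsilon')$. Set
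$$\kappa=\frac{\varepsilon'}C,\qquad\theta=\frac\kappa2\min\Big\{\varepsilon',\frac\rho q\Big\},\qquad\Gamma=\frac{C^3}{\theta^2\varepsilon'},\qquad T=NT',\qquad\eta=\frac{C^2}{\varepsilon'T}.$$
Take $N$ so large that
$$\frac{\eta K'}{2\theta}\le\theta,\qquad N(1+\Gamma)\eta\frac{K'^2}{4\theta^2}\le\varepsilon'T.\tag{7}$$
This is possible because $N\eta$ does not depend on $N$. None of these constants depends on the $\omega_l$, on $\lambda$ or on $c$.

*Step 1: The potential.* Take $V$, $\mu$ and $r$ from Lemma 3. Let $r'=(1-\kappa)r$, let $S$ be the segment $[0,r']$, and define on $E$
$$\psi(u)=|u-r'|^2+\Gamma\operatorname{dist}(u,S)^2.$$
Its gradient is $2(1+\Gamma)$-Lipschitz. Call a point $u$

- *arrived* if $|u-r'|\le2\theta$;
- *escaped* if it is not arrived and $\operatorname{dist}(u,S)\ge\theta$;
- *moving* otherwise.

Let $u$ be moving, let $G=\nabla\psi(u)$, and let a subscript $V$ denote projection on $V$. Since $S\subseteq V$,
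$$\psi(u)=\psi(u_V)+(1+\Gamma)|u-u_V|^2,$$
so $G_V=\nabla\psi(u_V)$. The function $\operatorname{dist}(\cdot,S)^2$ is convex and is minimized at $r'$. Therefore
$$|G_V|\ge2|u_V-r'|\ge2\big(|u-r'|-\operatorname{dist}(u,S)\big)\ge2\theta.\tag{8}$$

*Step 2: The plan.* There are $N$ stages of $T'$ rounds each, and a state $u$ that starts at $0$. The state changes only when it is moving, and then by at most $\theta$. Thus $\operatorname{dist}(u,S)\le2\theta$ throughout.

At the start of a stage, write $u=pr+e$ with $p\in[0,1-\kappa]$ and $|e|\le2\theta$, taking $p=1-\kappa$ if $u$ is arrived. Put $c'=c+e/(1-p)$. Then
$$|c'-c|\le\min\{\varepsilon',\rho/q\}.$$
Let $\omega_{j+1}=-G_V/|G_V|$ if $u$ is moving. Otherwise let $\omega_{j+1}$ be any unit vector in $V$.

With probability $p$, run the target plan of length $T'$. With probability $1-p$, run the *inner plan* that the induction hypothesis provides for $\omega_1,\dots,\omega_{j+1}$, $\lambda$ and $c'$. Denote its fair variables by $\Xi'_l$.

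If $u$ is moving and the inner plan is run, the next state is
$$u^+=u+\eta\Theta,\qquad\Theta=\Xi'_{j+1}/|G_V|.$$
By (8), $|\Theta|\le K'/(2\theta)$, so by (7) the step is at most $\theta$. In all other cases $u^+=u$.

*Step 3: The mean.* Given the start of a stage, the expected reward in each of its rounds is
$$p(c+r)+(1-p)c'=c+u.$$
By the facts in Section B.1, $g_t-c-u$ is fair, where $u$ is the state at the start of the stage containing round $t$. That state is itself a sum of fair variables. So the plan has mean $c$.

*Step 4: The loss.* Write $\preceq$ for an inequality that holds after adding, on the right, a term $b+\sum_{l\le j}\omega_l\cdot\Xi_l$ with $b$ a side lottery and each $\Xi_l$ fair. All such terms below are bounded by constants independent of the $\omega_l$, $\lambda$ and $c$. Let $\ell$ be the loss in one stage, computed with $c$.

If the target plan is run, then $\ell\preceq0$.

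If $u$ is moving and the inner plan is run, then $\ell\preceq2\varepsilon'T'-G_V\cdot\Theta$. Now
$$-G_V\cdot\Theta=-G\cdot\Theta+\sum_{l\le j}\omega_l\cdot\big((G\cdot\omega_l)\Theta\big),$$
and each $(G\cdot\omega_l)\Theta$ is fair and uniformly bounded. The Lipschitz bound on $\nabla\psi$ then gives
$$\ell\preceq2\varepsilon'T'+\frac{\psi(u)-\psi(u^+)}\eta+(1+\Gamma)\eta\frac{K'^2}{4\theta^2}.$$

If $u$ is arrived, let $\chi$ indicate that the inner plan is run. Then $\chi-\kappa$ is a side lottery, so
$$\ell\preceq\chi CT'\preceq\kappa CT'=\varepsilon'T'.$$

If $u$ is escaped, then $\ell\le CT'$.

Summing over the stages and using (7),
$$L\preceq3\varepsilon'T+\frac{\psi(0)-\psi(u_{\rm end})}\eta+CT\,\mathbf 1\{u_{\rm end}\text{ is escaped}\}.$$
We have $\psi(0)/\eta\le C^2/\eta=\varepsilon'T$ and $\psi\ge0$. If $u_{\rm end}$ is escaped, then $\psi(u_{\rm end})/\eta\ge\Gamma\theta^2/\eta=CT$. Hence $L\preceq4\varepsilon'T=\varepsilon T$. ∎

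### B.3 Strategies and Incentives

Apply Lemma 4 with $j=0$ and $\varepsilon=\rho/4$, obtaining $T$ and $K$. Set
$$C_2=(C+\rho)T+K,\qquad R=\max\Big\{2C_2,\ \frac{4C_2^2}{\rho T}\Big\},\qquad\gamma=\frac\rho R.$$
Then $0<\gamma T\le1/2$.

*Strategies.* Divide time into epochs of $T$ rounds. Each epoch begins with a debt $z\in E$, initially $0$. The players follow the plan for $c=\gamma z$ and $\lambda=z/|z|$, where $\lambda$ is any unit vector if $z=0$. They use the PRD for the lotteries. The next debt is
$$z^+=z+\sum_t(x_t-g_t)-b\lambda,$$
where the sum runs over the epoch and $b$ is the plan's side lottery.

*The debt stays bounded.* Suppose $|z|\le R$, so that $|c|\le\rho$. At every leaf, $|z^+-z|\le C_2$ and
$$z\cdot(z^+-z)=|z|(L-b)-T\gamma|z|^2\le T|z|\Big(\frac\rho4-\gamma|z|\Big).$$
If $|z|\ge R/2$, then
$$|z^+|^2\le|z|^2-RT\rho/4+C_2^2\le|z|^2.$$
If $|z|<R/2$, then $|z^+|\le R/2+C_2\le R$. So the profile is well defined after every public history.

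*Payoffs.* We have $\mathbb E[z^+\mid z]=(1-\gamma T)z$. Given the debt $z$ at the start of an epoch, the expected reward in each round of the epoch $k$ steps later is therefore
$$\gamma(1-\gamma T)^kz,\qquad k=0,1,\dots\tag{9}$$
Since the initial debt is $0$, the expected reward is $0=v$ in every round.

*Incentives.* Fix a signal node $h$ in round $s$, with scheme $m$. For $t>s$, let $\xi_t=\partial_hg_t$. If $t$ lies in the current epoch, $\xi_t$ satisfies (5), because the plan has mean $c$. Since $b$ has no innovations,
$$\partial_hz^+=x^m-\sum_{t>s\text{ in the current epoch}}\xi_t,$$
and this also satisfies (5). By (9), for $t$ in a later epoch, $\xi_t=\gamma(1-\gamma T)^k\partial_hz^+$ for the appropriate $k$. These coefficients sum to one over all rounds of later epochs.

So every $\xi_t$ satisfies (5), and
$$\sum_{t>s}\xi_t=x^m,\qquad\sum_{t>s}(t-s)|\xi_t(y)|\le K_1,$$
where $K_1$ does not depend on $h$ or $y$.

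At discount factor $\beta$, the unnormalized gain from a one-shot deviation to $a_i$ is
$$d_i(a_i,\alpha^m)+\sum_{t>s}\beta^{t-s}\,\mathbb E[\xi_{t,i}\mid a_i,\alpha^m_{-i}].$$
If $a_i$ is tied, every term is zero. If $a_i$ is deterred, the gain is within $(1-\beta)K_1$ of
$$d_i(a_i,\alpha^m)+\mathbb E[x^m_i\mid a_i,\alpha^m_{-i}],$$
which is one of finitely many negative numbers. Hence no deviation is profitable once $\beta$ exceeds a threshold that does not depend on the history. The profile is a Blackwell equilibrium. ∎
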